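\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,stmaryrd}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\CTLS}{\textsf{CTL+Sync}}
\newcommand{\CTLM}{\textsf{CTL+MP}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\UA}{\mathbin{\mathsf{UA}}}
\newcommand{\UE}{\mathbin{\mathsf{UE}}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Hit}{\mathit{Hit}}
\newcommand{\All}{\mathit{All}}
\newcommand{\Syn}{\mathit{Syn}}
\newcommand{\MP}{\mathsf{mp}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{The Complexity of Synchronized CTL}
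\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \CTLS\ of Chatterjee and Doyen extends CTL with operators that require different paths to meet a condition at the same time. The complexity of its model-checking problem has remained open in two settings. Over finite Kripke structures, it was known to lie between $\mathrm{P}^{\mathrm{NP}}_{\parallel}$ and $\Delta_3^p$. Over one-counter automata, it was known to be PSPACE-hard, with only a nonelementary upper bound. We close both gaps. Over one-counter automata, model checking is PSPACE-complete, and it remains so when every LTL property of macro-paths, an abstraction that Bozzelli, Litak, Mittelmann and Murano developed for the inquisitive team semantics of LTL, is admitted as an operator. Over finite structures, it is $\Delta_3^p$-complete. We also show that satisfiability, finite satisfiability, and model checking over pushdown systems are undecidable.
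\end{abstract}

\section{Introduction}

Many requirements on a nondeterministic system compare its executions at equal times. One may ask that all runs of a protocol be ready to commit in the same round, or that the response time of a program reveal nothing about its internal choices. Such requirements are not regular properties of the computation tree, so they lie beyond CTL and the $\mu$-calculus.

Chatterjee and Doyen~\cite{CD16} obtained a logic for these properties, \CTLS, by exchanging the quantifiers over paths and over positions in the until operators of CTL. The exchange produces a universal operator $\UA$ and an existential operator $\UE$. They proved that model checking over finite Kripke structures is in $\Delta_3^p=\mathrm{P}^{\mathrm{NP}^{\mathrm{NP}}}$ and is hard for $\mathrm{P}^{\mathrm{NP}}_{\parallel}$. Almagor, Assa and Boker~\cite{AAB23} extended decidability to one-counter automata. Their procedure goes through Presburger arithmetic and has a nonelementary bound. For the fragment without $\UE$ they obtained the bound $\mathrm{EXP}^{\mathrm{NEXP}}$. In both cases the best lower bound is the PSPACE-hardness of plain CTL~\cite{GL13}. To our knowledge, none of these bounds has been improved.

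\medskip
\noindent\textbf{Macro-paths.}
Synchronous requirements are also the subject of team temporal logics, whose formulas are evaluated on sets of paths, called teams~\cite{KMVZ18}. For their inquisitive variant of LTL, Bozzelli, Litak, Mittelmann and Murano~\cite{BLMM26} abstract a team by its \emph{macro-path}, the sequence of the sets of states that it occupies. The abstraction loses nothing on \emph{memoryless} teams, which are closed under switching between paths that meet. Their key observation is that, for a suitable condition on subteams, it suffices to inspect the memoryless subteams that satisfy it. Quantification over subteams then reduces to reasoning about macro-paths. They apply this to linear-time formulas over finite structures and do not consider \CTLS.

\paragraph{Our contribution.}
We read $\UE$ as a quantifier over memoryless subteams: a time $k$ selects the paths that meet the goal at time $k$, and the operator tests the macro-path of this subteam. We prove matching bounds in both settings.

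Our main result is that model checking \CTLS\ over one-counter automata is PSPACE-complete. Synchronization therefore costs nothing beyond CTL on these systems. The result holds for a richer logic, \CTLM, in which any LTL formula can be evaluated on the macro-path of the current configuration. For the proof, we describe all relevant macro-paths with a fixed number of integer variables and with linear constraints whose coefficients depend on the automaton alone. It follows that each operator multiplies the period of its arguments by a factor that is independent of that period. Nested operators then produce only singly exponential periods.

Over finite structures, we prove that model checking is $\Delta_3^p$-complete. The time that selects the subteam encodes an existential choice, and the positions of its macro-path encode a universal one. The same selection mechanism can compare two adjacent rows of a grid, which makes satisfiability undecidable. Finally, decidability of model checking does not extend from one-counter automata to pushdown systems.

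\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} recalls the logic and the systems. Section~\ref{sec:mp} gives the macro-path semantics, defines \CTLM, and compares our results with earlier ones. Section~\ref{sec:undec} contains the undecidability results. Section~\ref{sec:oca} proves the upper bound for one-counter automata, and Section~\ref{sec:lower} proves the lower bound for finite structures. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

This section sets up the notation for systems and recalls \CTLS. We write $[i,j]$ for the set of integers from $i$ to $j$.

\paragraph{Kripke structures.}
A Kripke structure consists of a possibly infinite set of states, a left-total transition relation, and a labelling of the states by sets of atomic propositions. A \emph{path} is an infinite sequence $\pi=\pi(0)\pi(1)\ldots$ of states that follows the transitions. We write $\Post^k(c)$ for the set of states reachable from $c$ in exactly $k$ steps. Similarly, $\Pre^k(Y)$ is the set of states from which some state of $Y$ is reachable in exactly $k$ steps.

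\paragraph{One-counter automata and pushdown systems.}
A one-counter automaton (OCA) has a finite set $S$ of control states, labelled by sets of propositions, and two sets of transitions
\[
\Delta_0\subseteq S\times\{0,1\}\times S,\qquad \Delta_+\subseteq S\times\{-1,0,1\}\times S .
\]
Every control state has an outgoing transition in both sets. The OCA induces a Kripke structure on the set $S\times\Nat$ of \emph{configurations}. There is a step from $(s,n)$ to $(s',n+e)$ if either $n=0$ and $(s,e,s')\in\Delta_0$, or $n>0$ and $(s,e,s')\in\Delta_+$. A configuration carries the label of its control state.

A \emph{succinct} OCA has zero tests and arbitrary integer updates written in binary, where an update is enabled if the counter stays nonnegative. A \emph{pushdown system} has a stack in place of the counter. We always assume that every configuration has a successor.

\paragraph{The logic \CTLS.}
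Formulas are given by
\[
\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\E\X\varphi\mid\E(\varphi\U\varphi)\mid\E\G\varphi\mid\varphi\UA\varphi\mid\varphi\UE\varphi .
\]
The CTL operators have their usual meaning, and the remaining ones, such as $\mathsf{AG}$, are derived as usual. We write $\sem\varphi$ for the set of states satisfying $\varphi$, and $|\varphi|$ for the number of symbols in $\varphi$. The synchronization operators are interpreted as follows.
\begin{itemize}
\item $c\models\varphi_1\UA\varphi_2$ iff there is $k\ge0$ such that every path $\pi$ from $c$ satisfies $\pi(k)\models\varphi_2$ and $\pi(j)\models\varphi_1$ for all $j<k$.
\item $c\models\varphi_1\UE\varphi_2$ iff there is $k\ge0$ such that $\Post^k(c)$ meets $\sem{\varphi_2}$ and, for each $j<k$, some path $\pi$ from $c$ satisfies $\pi(j)\models\varphi_1$ and $\pi(k)\models\varphi_2$.
\end{itemize}
In the second clause the path may depend on $j$, and the condition on $\Post^k(c)$ is redundant unless $k=0$. We call such a $k$ a \emph{synchronization time}.

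The \emph{model-checking} problem asks whether a given state or configuration of a given system satisfies a given formula. Counter values in the input are written in binary. The \emph{(finite) satisfiability} problem asks whether a formula holds at some state of some (finite) Kripke structure.

\section{Macro-path semantics for \CTLS}\label{sec:mp}

In this section, we express both synchronization operators through macro-paths and introduce the extended logic.

A \emph{team} is a set $\Pi$ of paths. Following~\cite{BLMM26}, its \emph{macro-path} is the sequence of \emph{macro-states}
\[
\MP(\Pi)(j):=\{\pi(j)\mid\pi\in\Pi\}\qquad(j\ge0).
\]
Let $\Pi(c)$ be the team of all paths from $c$. For a time $k$ and a set $Y$ of states, let $\Pi(c,k,Y)$ be the subteam of those paths with $\pi(k)\in Y$. These teams are memoryless: if two members are in the same state at time $j$, then following the first up to time $j$ and the second afterwards gives another member.

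\begin{prop}\label{prop:mp}
We have $\MP(\Pi(c))(j)=\Post^j(c)$ for all $j$, and
\[
\MP(\Pi(c,k,Y))(j)=\Post^j(c)\cap\Pre^{k-j}(Y)\qquad\text{for all }j\le k .
\]
Moreover, for $X=\sem{\varphi_1}$ and $Y=\sem{\varphi_2}$, the following holds.
\begin{enumerate}
\item $c\models\varphi_1\UA\varphi_2$ iff, for some $k$, the macro-state of $\Pi(c)$ at time $k$ is contained in $Y$ and all earlier ones are contained in $X$.
\item $c\models\varphi_1\UE\varphi_2$ iff, for some $k$, the team $\Pi(c,k,Y)$ is nonempty and each of its macro-states before time $k$ meets $X$.
\end{enumerate}
\end{prop}
\begin{proof}
By left-totality, every finite path extends to an infinite one. This gives the first equality. For the second, concatenate $j$ steps from $c$ to a state $c'$ with $k-j$ steps from $c'$ into $Y$. The converse inclusion is immediate. Items (1) and (2) restate the semantic clauses in terms of $\MP$.
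\end{proof}

Over finite structures, sets of states reachable in a given number of steps already appear in the algorithms of~\cite{CD16,KMVZ18}. Over an OCA the macro-states have unbounded size, and we will have to describe them for all initial counter values at once.

\paragraph{The logic \CTLM.}
We extend \CTLS\ with state formulas $\langle\theta\rangle$, where
\[
\theta::=\forall\varphi\mid\neg\theta\mid\theta\wedge\theta\mid\X\theta\mid\theta\U\theta
\]
and $\varphi$ is again a state formula of the extended logic. We put $c\models\langle\theta\rangle$ iff the sequence $\MP(\Pi(c))$ satisfies the LTL formula $\theta$. Here the atom $\forall\varphi$ holds at a macro-state iff that macro-state is contained in $\sem\varphi$. By Proposition~\ref{prop:mp},
\begin{equation}\label{eq:abbr}
\varphi_1\UA\varphi_2\equiv\langle\forall\varphi_1\U\forall\varphi_2\rangle,
\qquad
\E\X\varphi\equiv\langle\X\neg\forall\neg\varphi\rangle .
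\end{equation}
The operators of~\cite{CD16} for infinitely many synchronization points become $\langle\G\F\,\forall\varphi\rangle$ and $\langle\G\F\neg\forall\neg\varphi\rangle$. The positive fragment of inquisitive LTL~\cite{BLMM26} is included as well, by reading each literal $\ell$ as $\forall\ell$.

\paragraph{Complexity landscape.}
Table~\ref{tab:results} lists the results. The upper bounds for OCAs hold for all of \CTLM, while all the hardness results hold already for \CTLS.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Problem}&\textbf{Previously known}&\textbf{This paper}\\
\midrule
MC, finite structures&$\mathrm{P}^{\mathrm{NP}}_{\parallel}$-hard, in $\Delta_3^p$~\cite{CD16}&$\Delta_3^p$-complete [Thm.~\ref{thm:finite}]\\
MC, OCAs&nonelementary upper bound~\cite{AAB23}&PSPACE-complete [Thm.~\ref{thm:oca}]\\
MC, OCAs, no $\UE$&in $\mathrm{EXP}^{\mathrm{NEXP}}$~\cite{AAB23}&PSPACE-complete [Thm.~\ref{thm:oca}]\\
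MC, succinct OCAs&EXPSPACE-hard~\cite{GHOW10}&EXPSPACE-complete [Cor.~\ref{cor:succinct}]\\
MC, pushdown systems&&undecidable [Thm.~\ref{thm:pds}]\\
(Finite) satisfiability&&undecidable [Thm.~\ref{thm:sat}]\\
\bottomrule
\end{tabular}
\caption{Model checking (MC) and satisfiability for \CTLS.}\label{tab:results}
\end{table}

\section{Undecidability results}\label{sec:undec}

In this section, we prove two negative results, which delimit the algorithm of Section~\ref{sec:oca}.

\begin{thm}\label{thm:pds}
There is a fixed \CTLS\ formula, not containing $\UE$, for which model checking over pushdown systems is undecidable.
\end{thm}
\begin{proof}
We reduce from the halting problem for two-counter machines started with empty counters. The pushdown system follows the program of the machine. It pushes a symbol $c^+$ for each increment of counter $c$, and a symbol $c^-$ for each decrement. The halting state is labelled $\mathit{halt}$ and loops.

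At an instruction ``if $c=0$ then go to $\ell$, else decrement $c$ and go to $\ell'$'', the system first guesses the outcome by entering a state labelled $\mathit{zero}$ or a state labelled $\mathit{pos}$. From there it can continue with the guessed branch, or enter a state for $c$ labelled $\mathit{test}$.

This test state starts two deterministic runs, one for each $\sigma\in\{+,-\}$. Run $\sigma$ pops the whole stack, spending two steps on each symbol $c^\sigma$ and one step on every other symbol. It then visits a state labelled $\mathit{end}$ once and moves to an unlabelled sink. The two runs visit $\mathit{end}$ simultaneously iff the stack contained equally many symbols $c^+$ and $c^-$.

Put $\mathit{eq}:=\E\X(\mathit{test}\wedge(\top\UA\mathit{end}))$. As long as all guesses are correct, the value of $c$ is the number of symbols $c^+$ minus the number of symbols $c^-$. Since $\mathit{halt}$ is unreachable from the test states, the formula
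\[
\E\Bigl(\bigl((\mathit{zero}\to\mathit{eq})\wedge(\mathit{pos}\to\neg\mathit{eq})\bigr)\U\mathit{halt}\Bigr)
\]
holds initially iff the machine halts.
\end{proof}

For satisfiability we lay out a grid on a comb-shaped tree, as is customary for logics with an equal-level predicate (see~\cite{Tho92}). The task is to single out two adjacent rows, and the first macro-states of a selected subteam let us do so.

\begin{thm}\label{thm:sat}
Satisfiability and finite satisfiability of \CTLS\ are undecidable.
\end{thm}
\begin{proof}
A domino system is a finite set $\mathcal T$ of tiles with horizontal and vertical compatibility relations $H,V\subseteq\mathcal T^2$. The systems that do not tile the plane and the systems that have a doubly periodic tiling are recursively inseparable~\cite{GK72}. It therefore suffices to construct a formula that is unsatisfiable in the first case and has a finite model in the second.

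The following conditions on all reachable states are expressible in CTL.
\begin{itemize}
\item Each state has exactly one \emph{kind} in $\{\mathit{sp},h,h'\}\cup\mathcal T$ and exactly one \emph{colour} $c_i$, with $i$ taken modulo $3$.
\item An $\mathit{sp}$-state of colour $c_i$ has an $\mathit{sp}$-successor of colour $c_{i+1}$ and an $h$-successor of colour $c_i$. Each of its successors is of one of these two sorts.
\item Every other state passes its colour to all its successors. The successors of an $h$-state have kind $h'$, those of an $h'$-state are tiles, and those of a tile $d$ are tiles $d'$ with $(d,d')\in H$.
\end{itemize}
Thus the $\mathit{sp}$-states form spines, from which rows branch off. Define
\[
\begin{array}{rl}
\alpha_i&:=(c_i\wedge(\mathit{sp}\vee h))\vee(c_{i+1}\wedge\neg\mathit{sp}),\\[2pt]
\mathit{pair}_{i,d,d'}&:=\alpha_i\UE\bigl((c_i\wedge d)\vee(c_{i+1}\wedge d')\bigr).
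\end{array}
\]
Let $t$ be an $\mathit{sp}$-state of colour $c_i$. No tile is reached from $t$ before time $3$, so every synchronization time is at least $3$. At time $1$, the states satisfying $\alpha_i$ are the $h$-states, and a path through one of them keeps colour $c_i$. At time $2$, the states satisfying $\alpha_i$ are again the $h$-states. A path through one of these keeps colour $c_{i+1}$ and satisfies $\alpha_i$ from then on. Also $t\models\alpha_i$. Hence $t\models\mathit{pair}_{i,d,d'}$ iff, for some $k$, there are two paths from $t$ as follows: one visits $h$ at time $1$ and $d$ at time $k$, and the other visits $h$ at time $2$ and $d'$ at time $k$.

Our formula is the conjunction of $\mathit{sp}$, the CTL conditions above, and the formulas $\mathsf{AG}((\mathit{sp}\wedge c_i)\to\neg\mathit{pair}_{i,d,d'})$ for all $i$ and all $(d,d')\notin V$.

Given a model, choose a path $t_0t_1\ldots$ of $\mathit{sp}$-states and, for each $y$, a path $\pi_y$ from $t_y$ that visits $h$ at time $1$. For $x\ge y+3$, place the tile of $\pi_y(x-y)$ at the point $(x,y)$. Horizontal neighbours are compatible by the CTL conditions. Vertical neighbours are compatible because the paths $\pi_y$ and $t_y\pi_{y+1}$ show them at the same time $x-y$. The tiled region contains arbitrarily large squares, so the plane can be tiled by compactness.

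Conversely, let $f$ be a tiling with period $L$ in both directions, where we may assume that $3$ divides $L$. Take states $\mathit{sp}_y$, $h_y$, $h'_y$ and $(x,y)$ for $x,y\in\Int/L\Int$. All of them have colour $c_y$, and $(x,y)$ has kind $f(x,y)$. The transitions are
\[
\mathit{sp}_y\to\mathit{sp}_{y+1},\qquad \mathit{sp}_y\to h_y\to h'_y\to(y+3,y),\qquad (x,y)\to(x+1,y).
\]
Whenever the two relevant paths from $\mathit{sp}_y$ are both at tiles at time $k$, they are at $(y+k,y)$ and $(y+k,y+1)$. So $\mathit{sp}_0$ satisfies the formula.
\end{proof}

\section{Model checking over one-counter automata}\label{sec:oca}

In this section, we prove that model checking \CTLM\ over OCAs is in PSPACE. We first describe macro-paths by linear constraints. We then deduce that every formula defines a set with a singly exponential period, and finally we give the algorithm.

Fix an OCA with control states $S$, and let $N=|S|$. For $M\ge1$, a set $X$ of configurations is \emph{$M$-periodic} if
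\[
(s,n)\in X\iff(s,n+M)\in X\qquad\text{for all }s\in S\text{ and }n\ge M .
\]
Such a set is also $M'$-periodic for every positive multiple $M'$ of $M$.

\subsection{Macro-paths as linear constraints}

For $C,M\ge1$, a \emph{$(C,M)$-set} is a subset of $\Int^d$ defined by a Boolean combination of
\begin{itemize}
\item inequalities $a_1x_1+\dots+a_dx_d\le b$ with all $a_i\in[-C,C]$ and $b\in[-M,M]$, and
\item congruences $x_i\equiv r\pmod M$.
\end{itemize}
The size of the Boolean combination is not restricted, since the algorithm will never construct it. A $(C,M)$-set is a $(C',M')$-set whenever $C\le C'$ and $M$ divides $M'$. If $X$ is $M$-periodic, then each set $\{n\mid(s,n)\in X\}$ is a $(1,M)$-set.

The next proposition is a form of Cooper's quantifier elimination~\cite{Coo72}. We need two features of the bound: it is linear in $M$, and the new coefficients do not depend on $M$.

\begin{prop}\label{prop:proj}
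If $U\subseteq\Int^{d+1}$ is a $(C,M)$-set, then $\{\bar x\mid\exists y\,(\bar x,y)\in U\}$ is a $(2C^2,\;5C^2\cdot C!\cdot M)$-set.
\end{prop}
\begin{proof}
Projection commutes with union. We may thus assume that $U$ is defined by fixing the residues of all variables modulo $M$ and by a conjunction of inequalities. Allowing for negated inequalities, their constants have absolute value at most $M+1\le2M$. The constraints without $y$ are kept as they are. The others have the form
\[
y\equiv r\!\!\pmod M,\qquad a_iy\ge f_i(\bar x)\quad(i\in I),\qquad b_jy\le g_j(\bar x)\quad(j\in J),
\]
with $a_i,b_j\in[1,C]$ and affine functions $f_i,g_j$. If $I$ or $J$ is empty, they always have a solution.

Otherwise, let $y_i$ be the least integer congruent to $r$ modulo $M$ with $a_iy_i\ge f_i(\bar x)$. There is a solution iff $\max_iy_i$ is one, that is, iff $b_jy_i\le g_j(\bar x)$ for all $i$ and $j$. We have $a_iy_i=f_i(\bar x)+\rho_i$, where $\rho_i$ is the remainder of $a_ir-f_i(\bar x)$ modulo $a_iM$. Split into cases according to the residues of $\bar x$ modulo $C!\cdot M$. In each case all $\rho_i$ are constant, and the conditions become
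\[
b_j\bigl(f_i(\bar x)+\rho_i\bigr)\le a_i\,g_j(\bar x).
\]
In absolute value, their coefficients are at most $2C^2$ and their constants are at most $4CM+C^2M\le5C^2M$.
\end{proof}

The macro-paths of all the teams $\Pi(s,n)$ are recorded by the relations
\[
\Reach_{s,s'}:=\{(n,k,m)\in\Nat^3\mid(s',m)\in\Post^k(s,n)\}.
\]

\begin{prop}\label{prop:reach}
There is a fixed polynomial $q\ge1$ such that each $\Reach_{s,s'}$ is a finite union of sets $v_0+\Nat v_1+\Nat v_2+\Nat v_3$ with $v_0,\dots,v_3\in[0,q(N)]^3$.
\end{prop}
\begin{proof}
The relation is the Parikh image of the language $\{a^nb^kc^m\mid(n,k,m)\in\Reach_{s,s'}\}$. This language has a one-counter acceptor, with zero tests and silent moves, of size polynomial in $N$. The acceptor loads $n$ into the counter, simulates one step of the OCA for each $b$, and counts down to zero while reading $c^m$.

We now apply two known results. First, over a fixed alphabet, every one-counter acceptor has a nondeterministic finite automaton of polynomial size with the same Parikh image~\cite{ACHKSZ16}. Second, over a fixed alphabet of $\ell$ letters, the Parikh image of a nondeterministic finite automaton is a finite union of linear sets with at most $\ell$ periods each, where all entries of the bases and periods are polynomially bounded in the number of states~\cite{KT10}.
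\end{proof}

For $s\in S$ and sets $X,Y$ of configurations, we define two subsets of $\Nat^2$:
\[
\begin{array}{rl}
\All_{s,X}&:=\{(n,k)\mid\text{the macro-state of $\Pi(s,n)$ at time $k$ is contained in $X$}\},\\[2pt]
\Syn_{s,X,Y}&:=\{(n,k)\mid\Pi((s,n),k,Y)\ne\emptyset\text{ and its macro-states before time $k$ meet $X$}\}.
\end{array}
\]

\begin{prop}\label{prop:sets}
There are numbers $C=N^{O(1)}$ and $B=2^{N^{O(1)}}$, computable from $N$ in time polynomial in $N$, with the following property. For every $M$, all $M$-periodic sets $X,Y$ and all $s\in S$, the sets
\[
\All_{s,X},\qquad \Syn_{s,X,Y},\qquad\{n\mid\exists k\,(n,k)\in\Syn_{s,X,Y}\}
\]
are $(C,BM)$-sets.
\end{prop}
\begin{proof}
Let $C_0=q(N)$. By Proposition~\ref{prop:reach}, $\Reach_{s,s'}$ is obtained from a $(C_0,C_0)$-set by three existential quantifiers. Put
\[
\Hit_{s,Y}(n,k):=\exists m\bigvee_{s'}\bigl(\Reach_{s,s'}(n,k,m)\wedge(s',m)\in Y\bigr).
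\]
Then $\All_{s,X}$ is defined by $n\ge0\wedge k\ge0\wedge\neg\Hit_{s,\overline X}(n,k)$, where $\overline X$ is the set of configurations outside $X$. By Proposition~\ref{prop:mp}, the set $\Syn_{s,X,Y}$ is defined by the conjunction of $\Hit_{s,Y}(n,k)$ and
\[
\forall j\Bigl(0\le j<k\to\exists m\bigvee_{s'}\bigl(\Reach_{s,s'}(n,j,m)\wedge(s',m)\in X\wedge\Hit_{s',Y}(m,k-j)\bigr)\Bigr).
\]
Substituting $k-j$ for a variable does not increase the coefficients. So all three sets are built from $(C_0,C_0M)$-sets by Boolean operations and integer quantifiers, nested to depth at most $7$. Let $C_{i+1}=2C_i^2$. By Proposition~\ref{prop:proj}, we can take
\[
C=C_7\qquad\text{and}\qquad B=C_0\prod_{i=0}^{6}\bigl(5C_i^2\cdot C_i!\bigr).\qedhere
\]
\end{proof}

\subsection{Periodicity of definable sets}

Proposition~\ref{prop:sets} will handle $\UE$. For an operator $\langle\theta\rangle$ we cannot eliminate quantifiers in the same way, because $\theta$ is part of the input and each elimination squares the coefficients. Instead we show that increasing the counter only lengthens some periodic segments of the word on which $\theta$ is evaluated. This is a version of the segmented periodicity found in~\cite{AAB23}.

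We use the stuttering principle for LTL~\cite{KS05}: a formula whose temporal operators are nested to depth at most $d$ does not distinguish $uv^ew$ from $uv^{e+1}w$, for finite words $u,v$, an infinite word $w$, and $e\ge d+1$.

\begin{prop}\label{prop:ltl}
Let $U_1,\dots,U_h\subseteq\Nat^2$ be $(C,P)$-sets. For $n\in\Nat$, let $w_n$ be the infinite word with $w_n(k)=\{i\mid(n,k)\in U_i\}$.
\begin{enumerate}
\item If $k>Cn+P$, then $w_n(k+P)=w_n(k)$.
\item If $n\ge C^2(d+4)P$ and $n'=n+C!\cdot P$, then $w_n$ and $w_{n'}$ satisfy the same LTL formulas of temporal depth at most $d$.
\end{enumerate}
\end{prop}
\begin{proof}
The sets are defined by congruences modulo $P$ and inequalities $an+bk\le c$ with $|a|,|b|\le C$ and $|c|\le P$. For fixed $n$, each such inequality has the same truth value for all $k>Cn+P$. This proves (1).

For (2), let $m$ range over $\{n,n'\}$ and let $k\ge0$. An inequality with $b=0$ has the same truth value for both values of $m$, since they exceed $P$. An inequality with $b\ne0$ compares $k-\lambda m$, where $\lambda=-a/b$, with a number of absolute value at most $P$. If $\lambda<0$, then $k-\lambda m\ge m/C>P$, so its truth value is constant too.

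Let $0=\lambda_0<\dots<\lambda_\ell$ be the nonnegative fractions with numerator and denominator at most $C$. Say that $k$ is \emph{near line $i$} if $|k-\lambda_im|\le P$. Since $n\equiv n'\pmod P$, the letter $w_m(k)$ is determined, in the same way for both values of $m$, by the following data:
\begin{itemize}
\item the residue of $k$ modulo $P$;
\item the value of $k-\lambda_im$, for each line $i$ that $k$ is near;
\item the sign of $k-\lambda_im$, for every other line $i$.
\end{itemize}

We have $\lambda_{i+1}-\lambda_i\ge1/C^2$, so $\lambda_{i+1}m-\lambda_im\ge(d+4)P$. Hence $w_m$ factors as
\[
w_m=u_0\,g_0\,u_1\,g_1\cdots u_\ell\,g_\ell ,
\]
where $u_i$ occupies the positions near line $i$, the word $g_\ell$ is infinite, and each other $g_i$ has length at least $(d+2)P-1\ge(d+1)P$. Within each $g_i$, the letter depends only on $k$ modulo $P$.

Passing from $n$ to $n'$ moves line $i$ by $\lambda_i\cdot C!\cdot P$. This shift is an integer multiple of $P$, is zero for $i=0$, and increases with $i$. Consequently all the words $u_i$ and the word $g_\ell$ are unchanged. For $i<\ell$, the word $g_i$ changes from $v^ev'$ to $v^{e'}v'$, where $|v|=P$, $v'$ is a prefix of $v$, and $e'\ge e\ge d+1$. Repeated use of the stuttering principle gives (2).
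\end{proof}

The operators $\E(\cdot\U\cdot)$ and $\E\G$ concern individual paths and need a separate argument. Periodicity bounds of this kind for CTL are due to G\"oller and Lohrey~\cite{GL13}. We prove the form that we need.

\begin{prop}\label{prop:ctl}
Let $\sem{\varphi_1}$ and $\sem{\varphi_2}$ be $M$-periodic, and let $Z$ be $\sem{\E(\varphi_1\U\varphi_2)}$ or $\sem{\E\G\varphi_1}$. Then, for all $s\in S$ and $n\ge(N^2+2)M$,
\[
(s,n)\in Z\iff(s,n+(N+1)!\cdot M)\in Z .
\]
\end{prop}
\begin{proof}
In the first case, a \emph{witness} is a finite path that ends in $\sem{\varphi_2}$ and lies in $\sem{\varphi_1}$ before that. In the second case, it is an infinite path within $\sem{\varphi_1}$. Put $n_0=n-(N^2+1)M$, so that $n_0\ge M$, and let $Z_i=\{s\mid(s,n_0+iM)\in Z\}$.

Let $G$ be the set of control states $s$ such that some witness from $(s,n_0+M)$ keeps the counter above $n_0$. Let $J$ be the set of pairs $(s,s')$ such that some finite path leads from $(s,n_0+M)$ to $(s',n_0)$ and, before its last configuration, stays in $\sem{\varphi_1}$ with the counter above $n_0$.

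A witness from $(s,n_0+(i+1)M)$ either stays above $n_0+iM$ or has a first visit to that value. Above $n_0$, the transitions and the two argument sets are invariant under shifts by $M$. Therefore
\[
Z_{i+1}=G\cup\{s\mid(s,s')\in J\text{ for some }s'\in Z_i\}.
\]
Consider the graph on $S\cup\{\star\}$ with edge set $J\cup((G\cup\{\star\})\times\{\star\})$. By induction, $s\in Z_i$ iff some walk of length $i$ leads from $s$ into $Z_0\cup\{\star\}$.

Every Boolean $r\times r$ matrix $A$ satisfies $A^{i+r!}=A^i$ for $i\ge(r-1)^2+1$~\cite{Sch70}. With $r=N+1$ and $i=N^2+1$, we obtain $Z_i=Z_{i+(N+1)!}$, as required.
\end{proof}

Now fix a \CTLM\ formula $\varphi$. By~\eqref{eq:abbr}, we may assume that $\UA$ and $\E\X$ do not occur in it. With $C$ and $B$ from Proposition~\ref{prop:sets}, let
\[
D:=(N^2+2)\cdot(N+1)!\cdot C^2(|\varphi|+4)\cdot C!\cdot B .
\]
The number of bits of $D$ is polynomial in $N+|\varphi|$.

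\begin{prop}[Exponential periodicity]\label{prop:period}
For every state subformula $\psi$ of $\varphi$, the set $\sem\psi$ is $D^{|\psi|}$-periodic.
\end{prop}
\begin{proof}
We argue by induction on $\psi$. Atomic propositions define $1$-periodic sets. Otherwise, all proper state subformulas of $\psi$ define $M$-periodic sets for $M=D^{|\psi|-1}$. It suffices to show that membership of $(s,n)$ in $\sem\psi$ repeats with a period dividing $DM$ once $n\ge DM$.

This is clear for Boolean connectives. For $\E(\cdot\U\cdot)$ and $\E\G$ it follows from Proposition~\ref{prop:ctl}.

If $\psi=\psi_1\UE\psi_2$, then $\{n\mid(s,n)\models\psi\}$ is a $(C,BM)$-set by Propositions~\ref{prop:mp} and~\ref{prop:sets}. Its inequalities have one variable, so their truth values are constant for $n>BM$. From there on, the set has period $BM$.

If $\psi=\langle\theta\rangle$ with atoms $\forall\psi_1,\dots,\forall\psi_h$, put $U_i=\All_{s,\sem{\psi_i}}$. These are $(C,BM)$-sets, and $(s,n)\models\psi$ iff the word $w_n$ of Proposition~\ref{prop:ltl} satisfies $\theta$. Part (2) of that proposition, with $P=BM$ and $d=|\varphi|$, gives the claim.
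\end{proof}

Note that the same $C$ serves at every level of the induction. The result of an operator is a periodic set of configurations, and such a set can again be described with coefficients $\pm1$.

\subsection{The model-checking algorithm}

\begin{thm}\label{thm:oca}
Model checking over OCAs is PSPACE-complete, both for \CTLS\ and for \CTLM.
\end{thm}
\begin{proof}
Hardness holds already for CTL~\cite{GL13}. Our totality assumption is harmless here, since one can add a marked sink and relativize the formula to the other states.

For the upper bound, let $M=D^{|\varphi|}$ and $T=2CM+2BM+1$. Both numbers have polynomially many bits. By Proposition~\ref{prop:period}, all state subformulas of $\varphi$ define $M$-periodic sets. For $n,k,m$ in binary, membership in $\Reach_{s,s'}$ is decidable in polynomial space: guess the path step by step and apply Savitch's theorem.

We describe a recursive procedure that decides whether $(s,n)\models\psi$. If $n\ge M$, it first replaces $n$ by $M+(n\bmod M)$. So we may assume $n<2M$. Atomic propositions and Boolean connectives are immediate, which leaves three cases.

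\emph{Case $\psi=\psi_1\UE\psi_2$.} Apply Proposition~\ref{prop:ltl}(1) to the $(C,BM)$-set $\Syn_{s,\sem{\psi_1},\sem{\psi_2}}$. If there is a synchronization time, the least one is at most $Cn+2BM<T$. For each $k<T$ we evaluate the formula for $\Syn$ in the proof of Proposition~\ref{prop:sets}. We enumerate all $j<k$ and all configurations with counter value at most $n+k$, and we test $\psi_1$ and $\psi_2$ by recursive calls.

\emph{Case $\psi=\langle\theta\rangle$.} By Proposition~\ref{prop:ltl}(1), the suffixes of $w_n$ from positions $T$ and $T-BM$ coincide. So $w_n$ is a lasso with positions $[0,T-1]$. We evaluate $\theta$ on this lasso by recursion on $\theta$. An until formula requires scanning at most $T$ successive positions. An atom $\forall\psi'$ at position $k$ is evaluated by enumerating the configurations in $\Post^k(s,n)$ and testing $\psi'$ at each of them.

\emph{Case $\psi=\E(\psi_1\U\psi_2)$ or $\psi=\E\G\psi_1$.} Represent a configuration $(s',m)$ by the control state $(s',m\bmod M)$ and the counter value $\lfloor m/M\rfloor$. This gives an OCA with $NM$ control states and an isomorphic configuration graph. In it, membership in an $M$-periodic set depends only on the control state and on whether the counter is zero. We can therefore keep just the transitions that leave configurations in $\sem{\psi_1}$.

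For $\E\G\psi_1$, declare all control states accepting. For $\E(\psi_1\U\psi_2)$, add a single accepting state with a loop, which can be entered from the configurations in $\sem{\psi_2}$. In both cases we must decide nonemptiness of a B\"uchi one-counter automaton with initial counter value $0$ or $1$. This problem is in nondeterministic logarithmic space~\cite{DG09}, so it takes deterministic space $O(\log^2(NM))$. The transitions are not stored. They are recomputed on demand, with recursive calls for $\psi_1$ and $\psi_2$.

The recursion has depth $O(|\varphi|)$, and each level stores polynomially many bits.
\end{proof}

\begin{cor}\label{cor:succinct}
Model checking over succinct OCAs is EXPSPACE-complete, both for \CTLS\ and for \CTLM.
\end{cor}
\begin{proof}
Let $b\ge1$ bound the absolute values of the updates. Keep $n\bmod b$ in the control state and $\lfloor n/b\rfloor$ in the counter. The result is an OCA of exponential size. Each step is simulated by exactly one step, so the Kripke structures are isomorphic and Theorem~\ref{thm:oca} applies. Hardness holds already for CTL~\cite{GHOW10}.
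\end{proof}

\section{Lower bound for finite Kripke structures}\label{sec:lower}

In this section, we show that the upper bound of Chatterjee and Doyen is optimal.

\begin{thm}\label{thm:finite}
Model checking \CTLS\ over finite Kripke structures is $\Delta_3^p$-complete. Hardness holds with three atomic propositions and with $\UE$ and $\E\X$ as the only temporal operators.
\end{thm}

Membership in $\Delta_3^p$ is proved in~\cite{CD16}. For hardness we use the following $\Delta_3^p$-complete problem~\cite{LMO08}. An instance is a sequence of definitions
\[
z_i:=\exists\bar x\,\forall\bar y\;\psi_i(\bar x,\bar y,z_1,\dots,z_{i-1})\qquad(i\in[1,m])
\]
with Boolean formulas $\psi_i$, and the question is whether $z_m$ is true. Our reduction combines the subteam selection of $\UE$ with two known devices. One is the encoding of valuations by residues modulo primes~\cite{SM73}, also used in~\cite{CD16}. The other is the evaluation of successive definitions by nesting a single formula~\cite{LMS01}.

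\paragraph{Normal form.}
We may assume that each $\psi_i$ is a disjunction of \emph{terms}, each a conjunction of at most three literals. To achieve this, apply the Tseitin transformation to $\neg\psi_i$ and add the auxiliary variables to $\bar y$. We may also assume that the variables $z_h$ occur only negatively. For this, insert a definition $z_h':=\neg z_h$ after each definition except the last, and replace later positive occurrences of $z_h$ by $\neg z'_h$. We keep writing $m$ for the number of definitions, and we let $\bar y=y_1,\dots,y_r$ with $r\ge1$.

\paragraph{Encoding of valuations.}
Choose pairwise distinct primes of polynomial magnitude: a prime $p_v$ for each variable $v$ in $\bar x,\bar y$, and one further prime $L>m$. A number $t$ \emph{encodes} the valuation in which $v$ is true iff $p_v$ divides $t$.

\paragraph{The Kripke structure.}
The propositions are $a$, $b$ and $\mathit{in}$. A \emph{lasso of modulus $g$} has states $1,\dots,r+g$, with edges $t\to t+1$ for $t<r+g$ and an edge $r+g\to r+1$.

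For each $i\in[1,m]$, gadget $i$ has an entry state $e_i$ labelled $\{a,\mathit{in}\}$. This state has an edge to state $1$ of each of the following disjoint lassos.
\begin{itemize}
\item For each $c\in[1,r]$ there is a \emph{guard lasso} of modulus $Lp_{y_c}$. Proposition $a$ holds only at state $c$. Proposition $b$ holds only at the state $t>r$ that is divisible by $Lp_{y_c}$.
\item For each term $\tau$ of $\psi_i$ there is a \emph{term lasso}. Its modulus is $L$ times the product of the primes $p_v$ for the variables $v$ of $\bar x,\bar y$ that occur in $\tau$. Proposition $a$ holds at the states $t>r$ that encode a valuation satisfying the $\bar y$-literals of $\tau$. Proposition $b$ holds at the states $t>r$ that are divisible by $L$ and encode a valuation satisfying the $\bar x$-literals of $\tau$.
\end{itemize}
In addition, for each literal $\neg z_h$ of $\tau$, every $b$-state of the lasso for $\tau$ has an \emph{exit edge} to $e_h$. Each modulus is a product of at most four of our primes, so the structure has polynomial size.

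Consider a path from $e_i$ that stays in a lasso of modulus $g$. At a time $j\in[1,r]$ it is in state $j$. At a time $j>r$ it is in the state $t>r$ with $t\equiv j\pmod g$. The next proposition will keep the paths that leave gadget $i$ out of the selected subteam.

\begin{prop}\label{prop:phase}
If a path from $e_i$ is in a $b$-state at a time $k$ divisible by $L$, then it has taken no exit edge up to time $k$.
\end{prop}
\begin{proof}
Within a gadget, a $b$-state is visited only a multiple of $L$ steps after the entry state. An exit edge leads from a $b$-state to an entry state in one step. So, after $u$ exits, $b$-states are visited only at times congruent to $u$ modulo $L$. Each exit lowers the index of the gadget, so $u<m<L$. Hence $u=0$.
\end{proof}

\paragraph{The formula.}
We define
\[
\Phi_0:=\bot,\qquad\beta_d:=b\wedge\neg\E\X(\mathit{in}\wedge\Phi_d),\qquad\Phi_{d+1}:=a\UE\beta_d .
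\]
Since $\Phi_d$ occurs only once in $\Phi_{d+1}$, the size of $\Phi_m$ is linear in $m$.

\begin{prop}\label{prop:correct}
For all $i\in[1,m]$ and $d\ge i$, we have $e_i\models\Phi_d$ iff $z_i$ is true.
\end{prop}
\begin{proof}
The proof is by induction on $i$. For $h<i$, the induction hypothesis gives $e_h\models\Phi_{d-1}$ iff $z_h$ is true. So, in gadget $i$, the formula $\beta_{d-1}$ holds at the $b$-state of every guard lasso. It holds at a $b$-state of the lasso for $\tau$ iff all $z$-literals of $\tau$ are true.

Suppose that $e_i\models\Phi_d$, with synchronization time $k$. No $b$-state is reached within $r$ steps. Hence $k>r$, and no path takes an exit edge within $r$ steps. For $c\in[1,r]$, the only $a$-state in $\Post^c(e_i)$ thus lies on the $c$-th guard lasso. Some path through this state must be in a $b$-state at time $k$. Guard lassos have no exits, so $Lp_{y_c}$ divides $k$.

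Let $Q=p_{y_1}\cdots p_{y_r}$. Then $k\ge LQ\ge2Q>r+Q$. By the Chinese remainder theorem, every valuation of $\bar y$ is encoded by some $j\in[r+1,r+Q]$, and we have $j<k$. For this $j$, some path satisfies $a$ at time $j$ and $\beta_{d-1}$ at time $k$. By Proposition~\ref{prop:phase}, it stays in one lasso of gadget $i$ up to time $k$. Since $j>r$, this is the lasso of some term $\tau$. So the $\bar y$-literals of $\tau$ hold under the valuation encoded by $j$, its $\bar x$-literals hold under the valuation encoded by $k$, and its $z$-literals are true. The valuation of $\bar x$ encoded by $k$ therefore shows that $z_i$ is true.

Conversely, suppose that $z_i$ is true, and fix a valuation of $\bar x$ that shows this. By the Chinese remainder theorem, some positive multiple $k$ of $LQ$ encodes it. Then $k>r$, and the path along each guard lasso satisfies $\beta_{d-1}$ at time $k$. These paths provide an $a$-state at each time $j\in[0,r]$. For $r<j<k$, some term $\tau$ of $\psi_i$ is true under the chosen valuation of $\bar x$, the valuation of $\bar y$ encoded by $j$, and the values of $z_1,\dots,z_{i-1}$. The path that stays in the lasso for $\tau$ satisfies $a$ at time $j$ and $\beta_{d-1}$ at time $k$. Thus $k$ is a synchronization time.
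\end{proof}

In particular, $e_m\models\Phi_m$ iff $z_m$ is true, which proves Theorem~\ref{thm:finite}. The case $m=1$ shows that model checking is $\Sigma_2^p$-hard already for the fixed formula $a\UE b$.

\section{Conclusion}\label{sec:concl}

We have determined the complexity of model checking \CTLS. It is $\Delta_3^p$-complete over finite structures, PSPACE-complete over one-counter automata, EXPSPACE-complete over succinct ones, and undecidable over pushdown systems. Satisfiability is undecidable as well. The synchronization operators see a team only through its macro-path. The upper bounds rest on the fact that, over a single counter, these macro-paths are described by linear constraints with small coefficients.

Two questions remain. Our proof of Theorem~\ref{thm:sat} depends on $\UE$, and we do not know whether satisfiability is decidable without that operator. Also, \CTLM\ selects subteams by a single time point only. It would be interesting to learn which further antecedents of left-positive inquisitive LTL~\cite{BLMM26} can be allowed over one-counter automata without losing decidability.

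\end{document}
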